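\documentclass{lms}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\z}{\mathbf{0}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SG}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\NR}{\mathcal{N}}
\newcommand{\PN}{\mathcal{PN}}
\newcommand{\case}[1]{\medskip\noindent\underline{\textbf{Case #1:}}}

\title[Binary completely regular codes]{Binary completely regular codes of small length\\ or large minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\classno{94B25, 05E30 (primary), 05B05, 11N25 (secondary)}

\begin{document}
\maketitle

\begin{abstract}
Gillespie and Praeger showed that a binary completely regular code of length $m$ and minimum distance $\delta$ is one of the two Nordstrom-Robinson codes if $(m,\delta)=(16,6)$ or $(15,5)$. We classify all binary completely regular codes with $\delta\geq5$ and $m\leq\max\{30,4\delta\}$. Apart from the repetition codes there are exactly fourteen, and all are completely transitive. The last assertion fails at length $31$. We also prove that every binary completely regular code with more than two codewords has $m\geq\exp(c\log^2\delta)$, for an absolute constant $c>0$.
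\end{abstract}

\section{Introduction}

Completely regular codes were introduced by Delsarte as a generalisation of perfect codes; see \cite{survey} for a survey. Few of them correct more than one error, and none is known with more than two codewords and minimum distance greater than $8$. Neumaier \cite{neum} asked for the small completely regular codes to be found, and for the known ones to be characterised by their parameters.

For binary codes of length $m$ and minimum distance $\delta$, Gillespie and Praeger answered the second question when $(m,\delta)=(12,6)$ or $(11,5)$ in \cite{gphad}, and when $(m,\delta)=(16,6)$ or $(15,5)$ in \cite{gpnr}. In each case the code is unique and is \emph{completely transitive}. Gillespie \cite{note} classified the codes with $\delta>\max\{2,m/2\}$, and five further pairs $(m,\delta)$, with $m=13$ or $16$, were excluded in \cite[Lemma 2.18]{ggp}. Bailey and Hawtin \cite{bh} classified the completely transitive codes with $\delta\geq5$ whose groups belong to certain almost simple families. Our first result makes no assumption about automorphisms. The codes it names are described in Section \ref{s:codes}.

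\begin{theorem}\label{main1}
Let $C$ be a binary code of length $m$ with $|C|>2$ and minimum distance $\delta\geq5$, and suppose that $m\leq\max\{30,4\delta\}$. Then $C$ is completely regular if and only if it is equivalent to one of the fourteen codes in Table \ref{t:codes}. Moreover, such a code is completely transitive.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cl}
\hline
$(m,\delta)$ & codes\\
\hline
$(11,5)$, $(12,6)$ & the Hadamard codes $\PH$, $\HH$, respectively\\
$(15,5)$, $(16,6)$ & the Nordstrom-Robinson codes $\PN$, $\NR$, respectively\\
$(21,5)$ & $\LL^{(1)}$, $\LL^{(2)}$, $\LL^{(3)}$, $\LL^{(4)}$\\
$(22,6)$ & $\G_{22}$, $\E_{22}$\\
$(22,7)$ & $\SG_{22}$\\
$(23,7)$, $(23,8)$, $(24,8)$ & $\G_{23}$, $\E_{23}$, $\G_{24}$, respectively\\
\hline
\end{tabular}
\caption{The codes of Theorem \ref{main1}.}\label{t:codes}
\end{table}

The second row of the table is \cite[Theorem 1.1]{gpnr}. The constant $30$ is best possible: the double-error-correcting BCH code of length $31$ is completely regular but not completely transitive \cite[Section 2.5]{survey}. Thus \emph{$31$ is the least length of a binary code with $\delta\geq5$ that is completely regular but not completely transitive}.

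Our second result holds for all lengths. The best earlier bound of this kind known to us is the linear bound $m\geq2\delta$, for $\delta\geq5$, which follows from \cite{note}.

\begin{theorem}\label{main2}
There is an absolute constant $c>0$ such that every binary completely regular code of length $m$ and minimum distance $\delta$ with more than two codewords satisfies $m\geq\exp(c\log^2\delta)$.
\end{theorem}

In particular $\delta=m^{o(1)}$. Whether $\delta$ is bounded remains open. The proof of Theorem \ref{main2} adapts the method of Konyagin \cite{kon} for the least prime factor of a binomial coefficient, which van Doorn and Tang \cite{vdt} recently applied to a related problem of Erd\H{o}s.

Section \ref{s:prelim} contains definitions and preliminary results. As in \cite{gphad,gpnr}, the starting point is the design formed by the codewords of minimum weight, which we study in Section \ref{s:design}. Codes with odd minimum distance are treated in Section \ref{s:odd}. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{s:proof1} and \ref{s:proof2}. All calculations can be checked by hand.

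\section{Definitions and Preliminaries}\label{s:prelim}

We identify the vertices of the Hamming graph $\Gamma=H(m,2)$ with the subsets of an $m$-set of \emph{points}, so that addition in $\F_2^m$ is symmetric difference. A \emph{code} $C$ is a set of vertices, and two codes are \emph{equivalent} if an automorphism of $\Gamma$ maps one to the other. Let $C_j$ be the set of vertices at distance $j$ from $C$, and let $\rho$, the \emph{covering radius}, be the largest $j$ with $C_j\neq\emptyset$. The code is \emph{completely regular} if the number $B_j(i)$ of codewords at distance $i$ from a vertex of $C_j$ depends only on $i$ and $j$. It is \emph{completely transitive} if each $C_j$ is an orbit of the stabiliser of $C$ in $\mathrm{Aut}(\Gamma)$. Complete transitivity implies complete regularity, and both are preserved by equivalence.

From now on $C$ is completely regular, $|C|>2$, $\delta\geq5$ and, without loss of generality, $\z\in C$. We call $C$ \emph{even} if all its codewords have even weight. We put
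$$t=\lfloor\delta/2\rfloor,\qquad s=\lceil\delta/2\rceil,\qquad N=m-t.$$

By \cite{gvt}, the codewords of any weight $k$ form a $t$-design, possibly empty. Let $\nu_k$ be the number of them containing a given $t$-set. Then
\begin{equation}\label{e:design}
\nu_k\binom{m-i}{t-i}\Big/\binom{k-i}{t-i}\ \text{ is an integer for }0\leq i\leq t.
\end{equation}
We call the codewords of weight $\delta$ \emph{blocks} and write $\lambda=\nu_\delta$, so $\lambda\geq1$. For $x\in C$, let $\Pi_x$ be the set of blocks of the translate $C+x$. It is a design with the same parameters as $\Pi_{\z}$.

\subsection{The codes of Theorem \ref{main1}}\label{s:codes}

We write $(m,|C|,\delta)$ for the parameters of a code. The codes $\HH$ and $\NR$ are the $(12,24,6)$ Hadamard code and the $(16,256,6)$ Nordstrom-Robinson code, and $\PH$ and $\PN$ are their punctured codes. Puncturing the extended Golay code $\G_{24}$ once and twice gives $\G_{23}$ and $\G_{22}$, whose even weight subcodes are $\E_{23}$ and $\E_{22}$. Shortening $\G_{23}$ gives $\SG_{22}$.

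Let $\LL$ be the span in $\F_2^{21}$ of the lines of the unique projective plane of order $4$. We use the following facts; see \cite[Section 11.3]{bcn} and \cite{bh}. The code $\LL$ has dimension $10$ and covering radius $6$. The vertices at distance $6$ from $\LL$ form three cosets of $\LL$. Each of these contains $56$ words of weight $6$, and $\mathrm{PGL}_3(4)$ permutes them transitively. Together with $\LL$ they form a linear code $\LL^{(4)}$ of dimension $12$ and minimum distance $5$, whose words of weight $5$ are the lines. Hence all unions of $k$ of the four cosets are equivalent, and we let $\LL^{(k)}$ denote such a union containing $\LL$.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] Every code in Table \ref{t:codes} is completely transitive \textup{(\cite{gphad}, \cite{gpnr}, \cite[Theorem 1.3]{bh})}.
\item[(ii)] A completely regular code with $(m,\delta)=(11,5)$ is equivalent to $\PH$ \textup{\cite{gphad}}.
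\item[(iii)] A $(15,256,5)$ code is equivalent to $\PN$, and a $(23,4096,7)$ code is equivalent to $\G_{23}$ \textup{\cite{snover,dg}}.
\end{enumerate}
\end{theorem}

\subsection{Intersection numbers}

By \cite{neum}, a code is completely regular if and only if the numbers $c_j$, $a_j$, $b_j$ of neighbours that a vertex of $C_j$ has in $C_{j-1}$, $C_j$, $C_{j+1}$ depend only on $j$. Here $c_j+a_j+b_j=m$. Consequently $C_\rho$ is also completely regular, with the partition reversed. If every $a_j$ is zero then $C$ is even.

Counting edges between consecutive cells gives
\begin{equation}\label{e:pack}
\sigma:=\sum_{j=0}^{\rho}\frac{b_0\cdots b_{j-1}}{c_1\cdots c_j}=\frac{2^m}{|C|}.
\end{equation}
So the numerator of $\sigma$, in lowest terms, is a power of $2$. Counting the codewords at distance $i$ from the neighbours of a vertex of $C_j$ gives
\begin{equation}\label{e:rec}
(i+1)B_j(i+1)+(m-i+1)B_j(i-1)=c_jB_{j-1}(i)+a_jB_j(i)+b_jB_{j+1}(i).
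\end{equation}
Thus the intersection numbers determine every $B_j(i)$. In particular,
\begin{equation}\label{e:near}
jB_j(j)=c_jB_{j-1}(j-1),\qquad (j+1)B_j(j+1)=c_jB_{j-1}(j)+a_jB_j(j).
\end{equation}

\begin{lemma}\label{l:mono}
\begin{enumerate}
\item[(i)] For $j<\rho$, we have $c_{j+1}>c_j$ and $b_{j+1}<b_j$.
\item[(ii)] If $a_j>0$ and $a_{j-1}=0$, then $a_j>c_j$.
\item[(iii)] If $j<\rho$, $a_j>0$ and $a_{j+1}=0$, then $a_j>b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in C_j$ and $y=x+\{p\}\in C_{j+1}$. If $x+\{q\}\in C_{j-1}$ then $q\neq p$ and $y+\{q\}\in C_j$. As $y+\{p\}\in C_j$ too, $c_{j+1}>c_j$.

Now let $x$ and $y=x+\{p\}$ both lie in $C_j$. If $y+\{q\}\in C_{j-1}$, then $x+\{q\}$ is adjacent to both $x$ and $y+\{q\}$. If $a_{j-1}=0$ it therefore lies in $C_j$. Counting $y$ as well gives $a_j>c_j$. The other assertions follow on replacing $C$ by $C_\rho$.
\end{proof}

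The next result is due to Brouwer \cite{brouwer}.

\begin{lemma}\label{l:punct}
If $a_j=0$ for all $j<\rho$, then any punctured code $C'$ of $C$ is completely regular.
\end{lemma}

\begin{proof}
Let $x\in\F_2^{m-1}$ be at distance $j$ from $C'$, and let $x_0,x_1$ be its two extensions. One lies in $C_j$. The other lies in $C_{j+1}$ if $j<\rho$, and in $C_\rho$ if $j=\rho$. Writing $W$ for weight enumerators, we have $(1+X)W_{C'+x}(X)=W_{C+x_0}(X)+W_{C+x_1}(X)$. Hence $W_{C'+x}$ depends only on $j$.
\end{proof}

\section{The design of minimum weight codewords}\label{s:design}

\begin{lemma}\label{l:design}
For $1\leq j\leq s-1$, the number
$$r_j=\lambda\,\frac{(N+1)\cdots(N+j)}{(s+1)\cdots(s+j)}$$
is an integer. Moreover $\lambda\leq N/s$ and $r_1\geq\max\{s+2,\ 1+(s+1)(\lambda-1)\}$. In particular $N+1\geq(s+1)(s+2)/2$.
\end{lemma}

\begin{proof}
The integer $r_j$ counts the blocks containing a $(t-j)$-set. Two blocks share at most $t$ points, so the blocks through a $t$-set are otherwise disjoint, and $\lambda s\leq N$.

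As $|C|>2$ we have $\delta<m$, that is, $s<N$. Fisher's inequality for the derived $2$-$(N+2,s+2,\lambda)$ design gives $r_1\geq s+2$. Next let $U$ be a $(t-1)$-subset of a block $B$. For each of the $s+1$ points $p\in B\setminus U$, there are $\lambda-1$ other blocks containing $U\cup\{p\}$, and all these blocks are distinct. This gives the second bound on $r_1$. The two bounds imply $r_1/\lambda\geq(s+2)/2$, which is the last assertion.
\end{proof}

The hypothesis $m\leq\max\{30,4\delta\}$ implies
\begin{equation}\label{e:range}
N\leq\max\{28,7s\}.
\end{equation}
We work with \eqref{e:range} because puncturing a code with even $\delta$ changes neither $s$ nor $N$.

\begin{proposition}\label{p:params}
If \eqref{e:range} holds, then one of the following holds.
\begin{enumerate}
\item[(i)] $s=3$, and either $N=19$ and $\lambda\leq6$, or $N=23$ and $\lambda\leq7$, or $(N,\lambda)$ is one of
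$(9,2)$, $(13,2)$, $(13,4)$, $(14,4)$, $(15,5)$, $(18,4)$, $(24,4)$, $(24,8)$, $(27,5)$, $(28,4)$, $(28,8)$.
\item[(ii)] $s=4$ and $(N,\lambda)$ is one of $(19,2)$, $(19,3)$, $(19,4)$, $(20,5)$, $(25,5)$, $(26,5)$.
\item[(iii)] $s=5$ and $(N,\lambda)=(33,6)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:design}. If $s=3$, then $4\mid\lambda(N+1)$, and either $\lambda=5$ or $N\equiv3,4\pmod5$. With $9\leq N\leq28$ and $3\lambda\leq N$, this gives (i).

Let $s=4$, so that $14\leq N\leq28$. If $\lambda=7$ then $N=28$ and $r_1$ is not an integer. So $\lambda\leq6$ and $N\equiv4,5,6\pmod7$. If $\lambda\neq5$ then $5\mid N+1$, so $N=19$ and $\lambda\leq4$, and $r_1\geq6$ excludes $\lambda=1$. If $\lambda=5$ then $N\geq20$ and $3\nmid N$. This gives (ii).

Let $s\geq5$. Then $\lambda\leq7$ and $r_1\leq\lambda(7s+1)/(s+1)<7\lambda$. The lower bounds on $r_1$ now force $\lambda\geq2$ and $s\leq11$. Here are all pairs $(N,\lambda)$ which satisfy the inequalities of Lemma \ref{l:design} and make $r_1$ and $r_2$ integral. A subscript $j$ indicates that $r_j$ is not an integer.
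$$\begin{array}{ll}
s=5: & (20,2)_3,\ (26,2)_3,\ (27,3)_3,\ (33,3)_3,\ (33,6),\ (34,6)_3,\ (35,7)_3;\\
s=6: & (27,2)_3,\ (34,2)_5,\ (41,4)_3;\\
s=7: & (35,2)_3,\ (43,2)_6,\ (47,3)_4;\\
s=8: & (44,2)_3,\ (53,2)_5;\\
s=9,10,11: & (54,2)_4,\ (65,2)_3,\ (77,2)_3,\ \text{respectively.}
\end{array}$$
Every subscript is at most $s-1$, so only (iii) remains.
\end{proof}

\section{Codes with odd minimum distance}\label{s:odd}

In this section $\delta=2t+1$. Then $c_j=j$ for $j\leq t$, and $a_j=0$ for $j<t$. A $(t+1)$-set lies in $C_t$ if it is contained in a block, and in $C_{t+1}$ otherwise. Hence
$$a_t=(t+1)\lambda,\qquad b_t=m-t-a_t.$$
If $b_t>0$ we put $\mu=B_{t+1}(t+1)$ and $\beta=B_{t+1}(t+2)$. By \eqref{e:near}, $c_{t+1}=(t+1)\mu$, so $1\leq\mu\leq m/(t+1)$.

\begin{lemma}\label{l:odd}
If $b_t>0$, then $\beta\geq a_t$ and
\begin{align}
(t+2)\nu_{\delta+1}&=a_t(\lambda-1)+b_t(\mu-1),\label{e:A}\\
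(t+2)\beta&=\mu(a_t+a_{t+1}),\label{e:B}\\
(t+3)\nu_{\delta+2}&=a_t(\nu_{\delta+1}-a_t+t+1)+b_t(\beta-a_t).\label{e:C}
\end{align}
\end{lemma}

\begin{proof}
Viewing from a $t$-set shows that $B_t(t+1)=\lambda$ and $B_t(t+2)=\nu_{\delta+1}$. So \eqref{e:B} follows from \eqref{e:near}.

Let $X$ be a $(t+1)$-set. The codewords at distance $t+1$ from $X$ are $\z$ and those of weight $\delta+1$ containing $X$. The latter therefore number $\lambda-1$ if $X\in C_t$, and $\mu-1$ if $X\in C_{t+1}$.

The codewords at distance $t+2$ from $X$ are the blocks meeting $X$ in exactly $t$ points, and the codewords of weight $\delta+2$ containing $X$. There are $(t+1)(\lambda-1)$ such blocks if $X\in C_t$, and $(t+1)\lambda$ otherwise. So $X$ lies in $\nu_{\delta+1}-a_t+t+1$ or $\beta-a_t$ codewords of weight $\delta+2$, respectively. Thus $\beta\geq a_t$, and summing over the sets $X$ containing a fixed $t$-set gives \eqref{e:A} and \eqref{e:C}.
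\end{proof}

\subsection{Minimum distance $5$}

\begin{lemma}\label{l:steiner}
Suppose that $\delta=5$ and $\lambda=1$. Then $\beta\geq3\mu$. If equality holds, then no codeword of weight $8$ meets a block in exactly three points.
\end{lemma}

\begin{proof}
Let $T$ be a $3$-subset of a block $\ell$, let $p\notin\ell$, and put $X=T\cup\{p\}$. By the previous proof, $T$ lies in no codeword of weight $6$. Hence $X\in C_3$. The other three $3$-subsets of $X$ lie in no block, so each lies in $\mu-1$ codewords of weight $6$. The $\beta$ codewords at distance $4$ from $X$ are $\z$, these $3(\mu-1)$ words, and the codewords of weight $8$ containing $X$. So there are $\beta-3\mu+2$ of the last kind.

For each of the two points $q\in\ell\setminus T$, let $\ell'$ be the block of $\Pi_\ell$ through $p$ and $q$. As $\ell\in\Pi_\ell$, we have $\ell\cap\ell'=\{q\}$. Thus $\ell+\ell'$ is a codeword of weight $8$ which contains $X$ and meets $\ell$ in $\ell\setminus\{q\}$. Both assertions follow.
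\end{proof}

\begin{lemma}\label{l:plane}
If $(m,\delta,\lambda)=(21,5,1)$ and $\beta=3\mu$, then $C$ is equivalent to some $\LL^{(k)}$.
\end{lemma}

\begin{proof}
Each $\Pi_x$ is a projective plane of order $4$, and we may assume that $\Pi_{\z}$ spans $\LL$. The word \emph{line} refers to $\Pi_{\z}$. We claim that $\Pi_\ell=\Pi_{\z}$ for each line $\ell$.

Let $\ell'\in\Pi_\ell\setminus\{\ell\}$, let $\ell\cap\ell'=\{q\}$, and put $X=\ell\setminus\{q\}$ and $Y=\ell'\setminus\{q\}$. Then $X\cup Y$ is a codeword of weight $8$. No line meets it in three points, by Lemma \ref{l:steiner}, or in five, as $\delta=5$.

Suppose that a line through two points of $Y$ meets $X$. It then contains exactly three points of $Y$. The lines joining these to the fourth point of $Y$ meet $\ell$ in three distinct points, so one of them meets $X$. That line meets $X\cup Y$ in exactly three points, a contradiction. Hence every line through two points of $Y$ passes through $q$, and $\ell'$ is a line. This proves the claim.

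The claim applies equally to $C+x$ for each $x\in C$. So $C$ contains $x+\langle\Pi_x\rangle$, and $\Pi_y=\Pi_x$ for every $y$ in this coset. In particular $\LL\subseteq C$, and every codeword at distance $5$ from a word of $\LL$ is in $\LL$. The remaining codewords are therefore at distance $6$ from $\LL$, so $C\subseteq\LL^{(4)}$. It follows that $\Pi_x=\Pi_{\z}$ for all $x\in C$, and $C$ is a union of cosets of $\LL$.
\end{proof}

\begin{proposition}\label{p:five}
If $\delta=5$ and $m\leq30$, then $C$ is equivalent to $\PH$, $\PN$ or some $\LL^{(k)}$.
\end{proposition}

\begin{proof}
The possible pairs $(m,\lambda)=(N+2,\lambda)$ are given by Proposition \ref{p:params}(i). For $(17,5)$ and $(26,8)$ we have $b_2=0$ and $\sigma=154$ or $352$, contrary to \eqref{e:pack}. The other pairs appear in Table \ref{t:first}.

Condition \eqref{e:design} says that $\nu_k$ is divisible by a certain integer $q_k$ depending on $m$, and the table gives $q_6$ and $q_7$. The fourth column lists the values $\mu\leq m/3$ for which \eqref{e:A} makes $\nu_6$ a multiple of $q_6$. The fifth column gives $5\nu_7$ from \eqref{e:C}, for each $\mu$ in turn. The last column lists the pairs $(\mu,a_3)$ with $a_3\geq0$ for which:
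\begin{itemize}
\item $0\leq b_3=m-3\mu-a_3<b_2$;
\item $\beta=\mu(3\lambda+a_3)/4$ is an integer, $\beta\geq3\lambda$, and $\beta\geq3\mu$ if $\lambda=1$;
\item $\nu_7$ is a multiple of $q_7$.
\end{itemize}
These conditions are necessary by Lemmas \ref{l:mono}, \ref{l:odd} and \ref{l:steiner}. For example, if $(m,\lambda)=(20,4)$ then $4\nu_6=30+6\mu$, so $\mu=5$. Then $a_3=0$ or $4$, and $\nu_7=18$ or $24$. Neither value is divisible by $42$.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$m$ & $q_6,q_7$ & $\lambda$ & $\mu$ & $5\nu_7$ & $(\mu,a_3)$\\
\hline
11 & $3,21$ & 2 & 3 & $3\beta-18$ & $(3,2)$\\
15 & $5,3$ & 2 & 3 & $7\beta-30$ & none\\
 & & 4 & 5 & $\beta$ & $(5,0)$\\
16 & $1,14$ & 4 & $1,3,5$ & $6\mu+2\beta-30$ & none\\
20 & $15,42$ & 4 & 5 & $6\beta$ & none\\
21 & $1,3$ & 1 & any & $12\mu+16\beta-60$ & $(1,9),(2,9),(3,9),(4,9)$\\
 & & 2 & $3,7$ & $13\beta-48,\ 13\beta+30$ & $(3,2)$\\
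 & & 3 & $2,4,6$ & $(45\mu-252)/2+10\beta$ & none\\
 & & 4 & $1,5$ & $7\beta-84,\ 7\beta$ & $(5,0)$\\
 & & 5 & any & $15\mu+4\beta-30$ & $(2,15)$\\
 & & 6 & $3,7$ & $\beta+126,\ \beta+144$ & none\\
25 & $5,7$ & 1 & any & $15\mu+20\beta-75$ & $(1,9),(2,19),(3,13),(4,10)$\\
 & & 2 & 3 & $17\beta-60$ & none\\
 & & 3 & 4 & $14\beta-45$ & none\\
 & & 4 & 5 & $11\beta$ & none\\
 & & 5 & $1,6$ & $8\beta-75,\ 8\beta+75$ & $(6,5)$\\
 & & 6 & $3,7$ & $5\beta+90,\ 5\beta+180$ & $(3,14)$\\
 & & 7 & 8 & $2\beta+315$ & none\\
26 & $3,42$ & 4 & any & $12(3\mu+\beta-15)$ & $(8,1)$\\
29 & $15,3$ & 5 & $1,6$ & $12\beta-135,\ 12\beta+90$ & $(6,5)$\\
30 & $5,42$ & 4 & $5,10$ & $16\beta,\ 16\beta+240$ & none\\
 & & 8 & $4,9$ & $4\beta+480,\ 4\beta+600$ & none\\
\hline
\end{tabular}
\caption{Codewords of weights $6$ and $7$ when $\delta=5$.}\label{t:first}
\end{table}

If $(m,\lambda)=(21,1)$ then $\beta=3\mu$ and Lemma \ref{l:plane} applies. Four of the other cases have $b_3=0$, namely $(m,\lambda,\mu)=(11,2,3)$, $(15,4,5)$, $(21,5,2)$ and $(25,1,2)$. For these, $\sigma=256/3$, $128$, $372$ and $1326$. The first two give $\PH$ and $\PN$ by Theorem \ref{known}, and the last two contradict \eqref{e:pack}.

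Nine cases remain, all with $b_3>0$. Put $n=B_4(4)=\mu c_4/4$, where $3\mu<c_4\leq m$, and put $\gamma=B_3(5)$. Viewing from a $1$-set or a $2$-set gives
$$B_1(5)=\tfrac15(m-1)\nu_6,\quad B_2(5)=\nu_7+\tfrac12(m-5)\lambda,\quad B_2(6)=\nu_8+\tfrac25(m-6)\nu_6.$$
So \eqref{e:rec}, with $(j,i)=(3,4)$ and $(2,5)$, becomes
\begin{align*}
5\gamma&=3\mu\nu_6+a_3\beta+b_3n-(m-3)\mu,\\
6\nu_8&=3\lambda\left(\nu_7+\tfrac12(m-5)\lambda\right)+b_2\gamma-3(m-6)\nu_6.
\end{align*}
Table \ref{t:second} lists the integers $n$ for which $\gamma$ is an integer, with the resulting $\nu_8$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccccll}
\hline
$m$ & $\lambda$ & $\mu$ & $a_3$ & $b_3$ & $\nu_6$ & $\beta$ & $\nu_7$ & $5\gamma$ & $(n,\nu_8)$\\
\hline
21&2&3&2&10&8&6&6&$30+10n$&$(9,14),(12,27),(15,40)$\\
21&4&5&0&6&16&15&21&$150+6n$&$(20,49),(25,56)$\\
25&1&1&9&13&0&3&0&$5+13n$&$(5,155/3)$\\
25&1&3&13&3&10&12&42&$180+3n$&$(15,81)$\\
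25&1&4&10&3&15&13&49&$222+3n$&$(16,67),(21,77)$\\
25&5&6&5&2&25&30&63&$468+2n$&$(36,189)$\\
25&6&3&14&2&25&24&42&$495+2n$&$(15,156)$\\
26&4&8&1&1&30&26&84&$562+n$&none\\
29&5&6&5&6&30&30&90&$534+6n$&$(36,330)$\\
\hline
\end{tabular}
\caption{Codewords of weight $8$ when $\delta=5$.}\label{t:second}
\end{table}

Since $q_8=14$ for $m=21$ and $q_8=7$ for $m=25$, five possibilities survive. We exclude them using two consequences of \eqref{e:near}: $5$ divides $c_4\beta+a_4n$, and if $b_4>0$ then $5$ divides $c_5n$.

\case{$(m,\lambda,n)=(21,2,9)$} Here $c_4=12$ and $5\mid72+9a_4$, so $a_4=2$ or $7$, and $b_4>0$. Take $x\in C_5$, and let $\mathcal F$ consist of the $5$-sets $x+y$ with $y\in C$. Their union has $c_5$ points, each lying in $n=9$ members, so $|\mathcal F|=9c_5/5$. Two members share at most two points, and each pair of points in a member lies in $\mu=3$ members.

If $p\in F\in\mathcal F$, then the four pairs in $F$ through $p$ account for all eight other members through $p$. So distinct members share $0$ or $2$ points. Sets of odd size with even intersections are linearly independent over $\F_2$. Hence $|\mathcal F|\leq c_5$, a contradiction.

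\case{$(m,\lambda,n)=(21,4,25)$} Here $c_4=20$, and $a_4=0$ by Lemma \ref{l:mono}(ii). So $b_4=1$, $c_5=21$ and $\sigma=1804/5$, contrary to \eqref{e:pack}.

\case{$(m,\lambda,n)=(25,1,21)$} Here $c_4=21$ and $5\mid13+a_4$. So $a_4=b_4=2$, $c_5=25$ and $\sigma=6322/7$, contrary to \eqref{e:pack}.

\case{$(m,\lambda,n)=(25,5,36)$} Here $c_4=24$ and $5\mid a_4$. So $a_4=0$, $b_4=1$, $c_5=25$ and $\sigma=4238/9$, contrary to \eqref{e:pack}.

\case{$(m,\lambda,n)=(29,5,36)$} Again $c_4=24$ and $5\mid a_4$. As $0<a_3<b_3$, Lemma \ref{l:mono}(iii) gives $a_4\neq0$. So $a_4=5$, $\rho=4$ and $\sigma=2323/3$, contrary to \eqref{e:pack}.
\end{proof}

\subsection{Minimum distance at least $7$}

\begin{proposition}\label{p:seven}
If $\delta\geq7$ is odd and \eqref{e:range} holds, then $C$ is equivalent to $\SG_{22}$ or $\G_{23}$.
\end{proposition}

\begin{proof}
We go through parts (ii) and (iii) of Proposition \ref{p:params}.

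\case{$(m,\delta)=(22,7)$} Here $\mu\leq5$, and \eqref{e:design} requires $6\mid\nu_8$ and $7\mid\nu_9$. For $\lambda=2,3,4$, equation \eqref{e:A} gives $(\mu,\nu_8)=(3,6)$, $(4,9)$, $(5,12)$ respectively. So $\lambda\neq3$. If $\lambda=2$, then $\beta=3(8+a_4)/5\geq8$ and $a_4\leq10$ force $\beta=9$. Then \eqref{e:C} reads $6\nu_9=27$, which is impossible.

Thus $\lambda=4$, $b_3=3$ and $c_4=20$. Equations \eqref{e:B} and \eqref{e:C} give $\nu_9=a_4/2\leq1$, so $a_4=0$ and $b_4=2$. By Lemma \ref{l:mono}, $c_5\geq21$ and $a_5=0$. If $c_5=22$ then $\sigma=2046$, contrary to \eqref{e:pack}. Hence $\rho=6$ and
$$(b_0,\ldots,b_5)=(22,21,20,3,2,1)=(c_6,\ldots,c_1),\qquad |C|=2048.$$
So $C_6$ has the same intersection numbers as $C$, and therefore the same size and minimum distance. Appending $0$ to the words of $C$ and $1$ to those of $C_6$ gives a $(23,4096,7)$ code. By Theorem \ref{known}(iii), $C$ is equivalent to $\SG_{22}$.

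\case{$(m,\delta)=(23,7)$} Here $\lambda=5$, $b_3=0$ and $|C|=4096$, so $C$ is equivalent to $\G_{23}$.

\case{$(m,\delta)=(28,7)$} Here $\lambda=5$ and $\nu_8=15+\mu\leq22$. However \eqref{e:design} requires $42\mid\nu_8$.

\case{$(m,\delta)=(29,7)$} Here $\lambda=5$ and $(\mu,\nu_8)=(1,16)$ or $(6,22)$. As \eqref{e:design} requires $4\mid\nu_8$, we have $\mu=1$. Then $\beta=(20+a_4)/5\leq9<a_3$, contrary to Lemma \ref{l:odd}.

\case{$(m,\delta)=(37,9)$} Here $\lambda=6$, $\mu\leq7$ and $6\nu_{10}=147+3\mu$. As \eqref{e:design} requires $7\mid\nu_{10}$, we have $\mu=7$ and $\nu_{10}=28$. Then $a_5\leq2$, so \eqref{e:B} gives $\beta=35$, and \eqref{e:C} gives $\nu_{11}=15$. But $15\cdot34/8$ is not an integer, contrary to \eqref{e:design}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s:proof1}

By Theorem \ref{known}(i), it suffices to show that a completely regular code $C$ in the stated range is equivalent to a code in Table \ref{t:codes}. Propositions \ref{p:five} and \ref{p:seven} do this for odd $\delta$, so let $\delta=2s$. Then $a_j=0$ for $j<s$. Also $B_s(s)=\lambda+1$, so $c_s=s(\lambda+1)$.

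\case{$C$ even} Adjacent vertices have weights of opposite parity, so every $a_j$ is zero. By Lemma \ref{l:punct}, a punctured code $C'$ of $C$ is completely regular. It has minimum distance $\delta-1$ and satisfies \eqref{e:range}. Hence it is equivalent to $\PH$, $\PN$, $\SG_{22}$, $\G_{23}$ or some $\LL^{(k)}$. Now $C$ is the parity check extension of $C'$, and equivalent codes have equivalent extensions. The first four possibilities give $\HH$, $\NR$, $\E_{23}$ and $\G_{24}$.

In the last case $C'$ has $21$ words of weight $5$, so the blocks of $C$ form a $3$-$(22,6,1)$ design. Counting them gives $77=21+56(k-1)$, so $k=2$. Thus there is at most one such code up to equivalence, and $\E_{22}$ is one.

\case{$C$ not even} Let $i$ be least with $a_i>0$. Then $i\geq s$, and Lemma \ref{l:mono} gives
$$m>2c_i\geq2c_s=\delta(\lambda+1).$$
By Proposition \ref{p:params} and the bound on $m$, this leaves $\delta=6$ and
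$$(m,\lambda)\in\{(22,1),(22,2),(26,1),(26,2),(26,3)\}.$$
From \eqref{e:near} we have $\nu_7=B_3(4)=(\lambda+1)a_3/4$ and, if $\rho\geq4$, $B_4(4)=(\lambda+1)c_4/4$.

\emph{We claim that if $\lambda=1$, then $a_3=0$ or $a_3\geq16$, and $c_4\geq16$ if $\rho\geq4$.} Let $T$ be a $3$-subset of a block $B$. Each neighbour of $T$ in $C_3\cup C_4$ has the form $X=T\cup\{p\}$ with $p\notin B$, and lies in no block. For each of the three pairs $Q\subset B\setminus T$, let $B'$ be the block of $\Pi_B$ containing $Q\cup\{p\}$. Then $B+B'$ is a codeword of weight $8$ which contains $X$ and meets $B$ in $B\setminus Q$. These three words, $\z$, and the four blocks through the $3$-subsets of $X$ are all at distance $4$ from $X$. So $B_3(4)\geq8$ if $a_3>0$, and $B_4(4)\geq8$ if $b_3>0$. This proves the claim.

Suppose that $i\geq4$. Then $3(\lambda+1)<c_4\leq c_i\leq12$. By the claim and the integrality of $B_4(4)$, we get $\lambda=2$ and $c_4=12$. Hence $i=4$, $m=26$ and $a_4=13$ or $14$. But \eqref{e:near} gives $5B_4(5)=9a_4$, a contradiction.

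So $i=3$ and $\nu_7>0$. If $m=26$, then \eqref{e:design} requires $35\mid\nu_7$, whereas $\nu_7\leq(\lambda+1)(23-3\lambda)/4\leq14$. If $(m,\lambda)=(22,2)$, then $9<a_3\leq13$ and $4\mid a_3$. So $a_3=12$, $b_3=1$, $\rho=4$ and $c_4=12$, $16$ or $20$. These give $\sigma=7291/9$, $9593/12$ and $793$, contrary to \eqref{e:pack}.

Therefore $(m,\lambda)=(22,1)$. The claim gives $a_3=16$, so $\rho=3$ and $|C|=4096$. By Lemma \ref{l:punct} and Proposition \ref{p:five}, we may assume that
$$C=\{(x,f(x)):x\in\LL^{(4)}\}$$
for some function $f$ with $f(\z)=0$. Since $\delta=6$, we have $f(x+\ell)=f(x)+1$ for every line $\ell$. So on each coset of $\LL$, the function $f$ differs from the weight modulo $2$ by a constant.

Of the $77$ blocks of $C$, exactly $21$ come from lines. Hence $f$ vanishes on the words of weight $6$ in exactly one of the three non-trivial cosets. This coset determines $f$, and the three choices are equivalent under $\mathrm{PGL}_3(4)$. Thus $C$ is unique up to equivalence. As $\G_{22}$ is such a code, this proves Theorem \ref{main1}.

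\section{Proof of Theorem \ref{main2}}\label{s:proof2}

We use two classical results. By Huxley's theorem \cite{hux}, the interval $(y,y+z]$ contains $(1+o(1))z/\log y$ primes as $y\to\infty$, uniformly for $y^{3/5}\leq z\leq y$. By Siegel's lemma, $r$ homogeneous linear equations in $2r$ unknowns, with integer coefficients bounded by $A\geq1$, have a non-zero integer solution bounded by $2rA$. The argument below follows the method of \cite{kon}.

It suffices to show that $\log N>10^{-7}\log^2s$ when $s$ is sufficiently large, since smaller $\delta$ can be absorbed in the constant $c$. Suppose instead that $s$ is large and $\log N\leq10^{-7}\log^2s$. By Lemma \ref{l:design}, $N\geq s^2/2$ and $\lambda\leq N$.

Put $h=\lfloor s^{2/3}\rfloor$ and $W=s^{0.01}$. Call an integer $x\in(s,s+h]$ \emph{good} if $x=wp$, where $w\leq W$ and $p$ is a prime not dividing $\lambda$. Such a prime exceeds $s^{0.99}$, so it is determined by $x$ and divides only one integer in the interval. By Huxley's theorem, the number of products $wp$ in the interval with $w\leq W$ and $p$ prime is at least
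$$(1+o(1))\sum_{w\leq W}\frac{h}{w\log s}\geq(1+o(1))\frac{h}{100}.$$
Only $O(\log s)$ of these primes divide $\lambda$. So there are at least $h/200$ good integers.

Let $x=wp$ be good. Since $r_h$ is an integer, $p$ divides $N+j$ for some $1\leq j\leq h$. Writing $\|\cdot\|$ for the distance to the nearest integer, we obtain
\begin{equation}\label{e:close}
\|wN/x\|=\|N/p\|\leq h/p\leq s^{-0.3}.
\end{equation}

Let $r$ be the least positive integer with $r!\,N\leq s^{r+5/6}$. Then $r\geq2$, since $N\geq s^2/2$. The integer $\lceil2\log N/\log s\rceil$ is at most $\sqrt s$ and therefore satisfies the inequality, so $r\leq3\cdot10^{-7}\log s$. Put $L=600r$, so that $e^L\leq s^{0.001}$. Let $q$ be the largest positive integer with
$$\theta:=r!\,Nq^r/s^{r+1}\leq s^{-1/6}.$$
The minimality of $r$ gives $q^r<s$, so $q\leq\sqrt s$. The maximality of $q$ gives $\theta>2^{-r}s^{-1/6}$.

Apart from fewer than $qL=o(h)$ integers, the interval $(s,s+h]$ splits into arithmetic progressions of length $L$ and difference $q$. One of them contains at least $L/300=2r$ good integers, say
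$$x_i=w_ip_i=x_0+qu_i\quad(1\leq i\leq2r),\qquad 0\leq u_1<\cdots<u_{2r}<L,$$
where $s<x_0\leq s+h$. By Siegel's lemma there are integers $z_i$, not all zero, with $|z_i|\leq2rW2^L$ and
$$\sum_iz_iw_i\binom{u_i}{j}=0\qquad(0\leq j<r).$$
Let $r'$ be the least $j$ for which this sum is non-zero. It exists because the $u_i$ are distinct, and $r'\geq r$. Put $v_i=z_iw_i\binom{u_i}{r'-r}$. Then $\sum_iv_ig(u_i)=0$ for every polynomial $g$ of degree less than $r$, while $M=\sum_iv_i\binom{u_i}{r}$ is a non-zero integer. Also
$$V:=\sum_i|v_i|\leq4r^2W^24^L\leq s^{0.03},\qquad |M|\leq2^LV\leq s^{0.04}.$$

Consider $Z=\sum_iv_iN/x_i$. Since $w_i$ divides $v_i$, inequality \eqref{e:close} gives
\begin{equation}\label{e:small}
\|Z\|\leq Vs^{-0.3}\leq s^{-0.27}.
\end{equation}
On the other hand,
$$\frac1{x_i}=\sum_{j=0}^r\frac{(-qu_i)^j}{x_0^{j+1}}+\frac{(-qu_i)^{r+1}}{x_0^{r+1}x_i}.$$
The terms with $j<r$ contribute nothing to $Z$. Hence $Z=(-1)^rM\theta(s/x_0)^{r+1}+E$, where
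$$|E|\leq\frac{VN(qL)^{r+1}}{s^{r+2}}=V\theta\,\frac{qL}{s}\,\frac{L^r}{r!}\leq V\theta\,\frac{qL}{s}\,e^L=o(\theta).$$
As $rh/s\to0$, we have $(s/x_0)^{r+1}=1+o(1)$. Therefore
$$s^{-0.2}<\theta/2\leq|Z|\leq2\theta s^{0.04}<1/2.$$
So $\|Z\|>s^{-0.2}$, which contradicts \eqref{e:small}. This proves Theorem \ref{main2}.

\end{document}
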